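\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\modR}{{\rm mod}\mbox{-}R}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\rk}{\mathop{\rm rk}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Tame algebras, bounded witnesses and decidability for finite-dimensional modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every tame algebra over the algebraic closure of a finite field, the first-order theory of its finite-dimensional modules is decidable. Over these fields, this is the finite-dimensional form of the conjecture that tame implies decidable.

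The theorem follows from a bound on witnesses. If some finite-dimensional module opens certain pp-pairs and closes certain others, then so does a module whose dimension and field of definition are bounded computably in terms of those pairs. The proof requires no classification of the modules over the algebra.

For finitely controlled wild algebras the same theory is undecidable. So, for instance, a local algebra over such a field is tame exactly when its finite-dimensional modules have a decidable theory.
\end{abstract}

\section{Introduction}

Let $R$ be a finite-dimensional algebra over a field $K$ and write $\modR$ for the category of finite-dimensional right $R$-modules. The {\bf theory of} $\modR$ is the set of sentences, in the language of $R$-modules, which hold in every finite-dimensional module. A pp-pair $\theta/\theta'$ is {\bf open} on $M$ if $\theta(M)\neq\theta'(M)$ and is {\bf closed} on $M$ otherwise. Given a finite list of pp-pairs, the {\bf pattern} of $M$ is the set of those which are open on $M$. When $K$ is infinite, the Baur--Monk theorem (see \cite[Chpt.~2]{PreBk}) shows that the truth of a sentence in $M$ depends only on the pattern of $M$ for a suitable list. To decide the theory of $\modR$ is therefore to determine which patterns occur.

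It is conjectured that the theory of all $R$-modules is decidable if $R$ is tame and undecidable if $R$ is wild; see \cite[Chpt.~17]{PreBk}. Gregory and Prest \cite{GP} proved the second statement for finitely controlled wild algebras. We take up the tame side, for the finite-dimensional modules.

\begin{theorem}\label{main}
Let $K$ be the algebraic closure of a finite field and let $R$ be a tame finite-dimensional $K$-algebra. Then the theory of $\modR$ is decidable.
\end{theorem}

The closest earlier results concern the theory of all modules over particular tame algebras. They include Baur's theorem on quadruples of subspaces \cite{Baur}, the tame hereditary case \cite[Chpt.~17]{PreBk}, \cite{Gei}, the work of Puninski and Toffalori on finite commutative rings \cite{PT}, and Gregory's theorem on tubular algebras \cite{Gre}. Each rests on a description of the modules concerned. We know of no earlier decidability theorem, for either theory, which covers all tame algebras over some algebraically closed field. Theories of finite modules are also of interest in universal algebra, where Idziak's description of finitely decidable congruence modular varieties is relative to them \cite{Idz}.

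Our bound on witnesses resembles one in \cite[Section 5]{GP}. There it is shown that tame does not interpret wild, by bounding the dimension of a module needed to open a pp-pair in terms of the size of the formula. That bound comes from passing to a small submodule, and passing to a submodule can open pairs which were closed. We prove that over a tame algebra there is such a bound for whole patterns (\ref{bound}). To shrink a module we use a sequence of functors, to representations of quivers, which are attached to a projective presentation of the module.

In Section \ref{seccut} we show that a smallest presentation with a given pattern can be cut, at small cost in rank, into parts of only boundedly many sizes. We also show that presentations of bounded width can be shrunk to bounded size. These are finite-state arguments of the kind used by Courcelle for graphs \cite{Cou} and by Hlin\v{e}n\'y for matroids \cite{Hli}, and our width is a version of rank-width \cite{OS}.

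In Section \ref{secred} we set up a reduction procedure. It is a Galois-invariant version of Belitski\u{\i}'s algorithm \cite{Ser}, phrased using bimodule problems as in \cite{CBmat}. Each stage has a quiver, which is Dynkin or Euclidean. In Section \ref{sectame} we use Crawley-Boevey's homogeneity theorem to obtain a form of the regularisation step in the proof of Drozd's theorem \cite{Dro}, \cite{CBtame}. From this we deduce, in Section \ref{seceuc}, that Euclidean stages produce cuts. In Section \ref{secwidth} we conclude that a smallest presentation has bounded width over a bounded extension field. The underlying observation, that the non-zero links of a canonical matrix form a forest, is due to Xu and Zhang \cite{XZ}. The idea of cutting modules over tame algebras into small parts also appears in the work of Elek \cite{Ele} and Eckert \cite{Eck}. Decidability is proved in Section \ref{secdec}.

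The finiteness of the subfields of $K$ is essential to our counting, and we prove nothing in characteristic $0$. Nor do we settle the conjecture for the theory of all modules, which differs from the theory of $\modR$ already for the Kronecker algebra.

Throughout, $K$ is the algebraic closure of a finite field, ``tame'' includes finite type, and ``almost all'' means all but finitely many. Until Section \ref{secdec}, $R$ is a basic tame $K$-algebra of dimension $a$, and a finite list of pp-pairs is fixed.

\section{Cutting presentations}\label{seccut}

Choose a complete set of primitive orthogonal idempotents $e_i$ of $R$. Choose a basis $b_1,\dots,b_a$ of $R$ such that each $b_l$ lies in some $e_jRe_i$ and the span $I_l$ of $b_{l+1},\dots,b_a$ is an ideal. Let $k\subset K$ be a finite field which contains the structure constants, the coordinates of the $e_i$, and the coordinates of all coefficients in our pp-pairs. We say {\bf rational} for ``defined over $k$'' and put $\Gamma={\rm Gal}(K/k)$. The letter $F$ denotes a finite field between $k$ and $K$. We often use that a system of linear equations over $F$ which is soluble over $K$ is soluble over $F$.

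A {\bf presentation} is a homomorphism $\psi:P_1\to P_0$ between finitely generated projective modules; morphisms of presentations are commutative squares. The {\bf size} of $\psi$ is the number of indecomposable summands of $P_1\oplus P_0$, and its pattern is that of its cokernel. Conjugation by $\Gamma$ preserves patterns. By taking the direct sum of conjugates we see that every pattern which occurs is that of a rational presentation. We write $\rk$ for the $K$-dimension of the image of a map.

\begin{definition}
An $r${\bf -piece} is a presentation $\psi:P_1\to P_0$ together with maps $u:R^r\to P_0$ and $v:P_1\to R^r$. The {\bf join} of two $r$-pieces is the presentation
\[\psi*\psi'=\begin{pmatrix}\psi&uv'\\ u'v&\psi'\end{pmatrix}:P_1\oplus P_1'\to P_0\oplus P_0'.\]
Two $r$-pieces over $F$ are {\bf equivalent} if their joins with each $r$-piece over $F$ have the same pattern.
\end{definition}

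\begin{lemma}\label{index}
From the pp-pairs, $r$ and $F$ one can compute a bound $n(r,F)$ for the number of equivalence classes of $r$-pieces over $F$.
\end{lemma}
\begin{proof}
The dimension of the solution set in $M$ of a pp formula is a difference of the nullities of two matrices over $R$ acting on powers of $M$. The cokernel of such an action has the form $M\otimes_RN$. So we can compute finitely many rational left modules $N_j$ and integers $n_{ij}$ such that the dimension of the $i$th pp-pair on ${\rm coker}\,\psi$ is
\[g_i(\psi)=\sum_jn_{ij}\dim{\rm coker}(\psi\otimes N_j).\]

Fix $N=N_j$ and tensor all maps with $N$. Attach to a piece the subspace
\[\Sigma_j=\{(h,vf):\psi f+uh=0\}\subseteq N^r\oplus N^r,\]
which is defined over $F$. On $\ker(\psi*\psi')$ consider the map $(f,f')\mapsto(vf,f')$. Its kernel has dimension $\dim\ker\psi-\dim\{h':(0,h')\in\Sigma_j\}$ and its image is
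\[\{(h',f'):(v'f',h')\in\Sigma_j,\ u'h'+\psi'f'=0\}.\]
The difference between the dimensions of cokernel and kernel is additive over the two pieces. Hence $g_i(\psi*\psi')-g_i(\psi)$ depends only on the $\Sigma_j$ and on the second piece.

The off-diagonal blocks have rank at most $r\dim N$. So, for a computable $C$,
\[|g_i(\psi*\psi')-g_i(\psi)-g_i(\psi')|\leq Cr.\]
It follows that two pieces with the same $\Sigma_j$ and the same numbers $\min(g_i(\psi),Cr+1)$ are equivalent.
\end{proof}

A {\bf cut} of $\psi$ is an idempotent $e\in\End P_1\times\End P_0$. Its {\bf rank} is $\rk(\psi e-e\psi)$, and its {\bf size} is the number of indecomposable summands of $e(P_1\oplus P_0)$. A presentation is {\bf smallest} if it is rational and has least size among the rational presentations with its pattern.

\begin{cor}\label{fewsizes}
The rational cuts of rank at most $r$ of a smallest presentation have at most $n(r,k)$ different sizes.
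\end{cor}
\begin{proof}
A map of rank at most $r$ between projectives factors through $R^r$. So such a cut $e$ expresses $\psi$ as the join of rational $r$-pieces on $e$ and on $1-e$. If two cuts of different sizes gave equivalent pieces on $e$, we could replace the larger piece by the smaller without changing the pattern.
\end{proof}

A {\bf basis} of a presentation consists of elements $x=xe_i$ of $P_1$ and $P_0$ such that these modules are the direct sums of the corresponding submodules $xR\simeq e_iR$. Each subset of a basis determines a cut. We say that $\psi$ has {\bf width} at most $w$, in a given basis, if the basis elements are the leaves of a tree with vertex degrees at most $3$, such that the leaves on one side of any edge determine a cut of rank at most $w$.

\begin{lemma}\label{ops}
Suppose that $\psi$ and $\psi'$ have width at most $w$, where $w\geq2a$.
\begin{enumerate}
\item $\psi\oplus\psi'$ has width at most $w$.
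\item $\psi+z$ has width at most $w+2\rk z$.
\item If the matrix of $z$ has one non-zero entry, linking a basis element of $\psi$ with one of $\psi'$, then $(\psi\oplus\psi')+z$ has width at most $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (2) keep the same tree. For (1) and (3) choose a leaf in each tree, taking the two linked elements in case (3). Subdivide the edges at these leaves and connect the two new vertices. (If a tree is a single leaf, connect to that leaf.) The connecting edge gives rank at most $a$, and a cut determined by one basis element has rank at most $2a$. Every other edge gives the rank it gave before.
\end{proof}

\begin{proposition}\label{shrink}
Suppose that $\psi$ is defined over $F$ and has width at most $w$ in a basis defined over $F$. Then its pattern is that of a presentation over $F$ of size at most $2^{n(aw,F)}$.
\end{proposition}
\begin{proof}
Root the tree, so that its nodes are subsets of the basis and each branching node is the disjoint union of its two children. Write $\psi=\sum_l\psi^{(l)}b_l$ with scalar matrices $\psi^{(l)}$.

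Let $A$ be a node. The blocks of the $\psi^{(l)}$ which map from the complement of $A$ into $A$ each have rank at most $w$. So the span of all their columns has a spanning list of $r=aw$ vectors. Use these as the columns of a map $u_A$ from $R^r$. Define $v_A$ in the same way from the rows of the blocks which map out of $A$. With the diagonal block $\psi_A$, these give an $r$-piece.

If $A$ has children $A_1,A_2$ then, by the choice of these spans,
\[\psi_A=\begin{pmatrix}\psi_{A_1}&u_{A_1}c_1v_{A_2}\\ u_{A_2}c_2v_{A_1}&\psi_{A_2}\end{pmatrix},\qquad
u_A=\begin{pmatrix}u_{A_1}c_3\\ u_{A_2}c_4\end{pmatrix},\qquad v_A=(c_5v_{A_1},\ c_6v_{A_2})\]
for some $r\times r$ matrices $c_i$ over $R$, defined over $F$. These formulas define a binary operation on arbitrary $r$-pieces. The operation respects equivalence: the join of its value with a third piece is also the join of either argument with an $r$-piece built from the other argument and the third piece.

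Thus $\psi$ is the value of an expression in such operations, applied to pieces of size $1$. If a subexpression has a value equivalent to that of a proper subexpression of itself, replace the former by the latter. The pattern of the whole is unchanged. When no replacement is possible, each branch has at most $n(r,F)$ nodes.
\end{proof}

\section{Reducing a presentation}\label{secred}

With finitely many exceptions, the indecomposable presentations are the minimal projective presentations of the indecomposable modules. In an algebraic family of presentations, the cokernels form an algebraic family of modules over some non-empty open set. A surface of pairwise non-isomorphic modules cannot be covered by finitely many one-parameter families. So tameness has the following standard consequence (cf.~\cite{Dro}).

\begin{quote}
(T) There is no two-parameter algebraic family of pairwise non-isomorphic indecomposable presentations.
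\end{quote}

Fix a rational presentation $\phi:P_1\to P_0$. Put $\Lambda_0=\End P_1\times\End P_0$ and $W_0=\Hom(P_1,P_0)$. Then $W_0$ is a $\Lambda_0$-bimodule and $\delta g=\phi g-g\phi$ is a derivation $\Lambda_0\to W_0$. Let $V_{s,i}=(P_s/{\rm rad}\,P_s)e_i$, and let $\Omega_l$ be the sub-bimodule of maps with image in $P_0I_l$. If $b_l\in e_jRe_i$ then
\[\Omega_{l-1}/\Omega_l\simeq\Hom_K(V_{1,i},V_{0,j}).\]
A {\bf flag} consists of a chain of subspaces, from $0$ to the whole space, in each $V_{s,i}$. A basis is {\bf adapted} if every member of the flag is spanned by images of basis elements. A {\bf staircase} is a subspace $W$, lying between $\Omega_l$ and $\Omega_{l-1}$ for some $l$, such that $W/\Omega_l$ is a sum of spaces $\Hom_K(V_{1,i}/V',V'')$ with $V',V''$ in the flag. A staircase remains one when the flag is refined.

We construct a finite sequence of {\bf stages}. Stage $t$ consists of:
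\begin{itemize}
\item a rational subalgebra $\Lambda_t$ of $\Lambda_0$;
\item a rational flag of $\Lambda_t$-submodules, each factor of which is semisimple with its simple summands in one $\Gamma$-orbit;
\item a staircase $W_t$ with $\delta\Lambda_t\subseteq W_t$.
\end{itemize}
Stage $0$ has the trivial flag, and we stop when $W_t=0$.

If $W_t\neq0$, remove a corner from it. This leaves a staircase $W_{t+1}$, which is a $\Lambda_t$-sub-bimodule, with $W_t/W_{t+1}\simeq\Hom_K(C,C')$ for two factors $C,C'$ of the flag. Put
\[\Lambda_{t+1}=\{g\in\Lambda_t:\delta g\in W_{t+1}\}.\]
The next flag is defined at the end of this section.

Take any adapted basis, and basis elements $x,y$ belonging to the factors $C,C'$. The map which sends $x$ to $yb_l$ and kills the other basis elements will be called {\bf elementary}. Elementary maps lie in $W_t$, have rank at most $a$, and span $W_t/W_{t+1}$.

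While discussing one stage we write $\Lambda,W,W'$ for $\Lambda_t,W_t,W_{t+1}$, and $J={\rm rad}\,\Lambda$. Since $C,C'$ are semisimple, $JW+WJ\subseteq W'$. Hence
\[B=W/(W'+\delta J)\]
is a $\Lambda/J$-bimodule. A {\bf cluster} is a conjugacy class $X$ of primitive idempotents $e_X$ of $\Lambda$. Its size $|X|$ is that of the cut $e_X$, and its {\bf degree} $d(X)$ is the cardinality of its $\Gamma$-orbit. The {\bf quiver} $Q$ of the stage has the clusters for vertices and $\dim e_{X'}Be_X$ arrows from $X$ to $X'$. All arrows start in one $\Gamma$-orbit and end in one $\Gamma$-orbit.

Choose a semisimple subalgebra $S$ with $\Lambda=S\oplus J$. Derivations on $S$ are inner, so there is $\phi_0\in\phi+W$ which commutes with $S$. Both choices can be made rationally, but we do not yet require this.

An {\bf object} of the stage is a presentation $Y$ of the form
\[\psi_Y=e\phi_0^{\oplus m}e+w:eP_1^m\to eP_0^m,\]
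where $e=e_Y$ is an idempotent $m\times m$ matrix over $S$ and $w=ewe$ is a matrix over $W$. In particular $\phi$ is an object. For objects $Y,Z$, let $\Lambda(Y,Z)$ be the space of matrices $g=e_Zge_Y$ over $\Lambda$, and use the same notation for $S,J,W,W',B$. For any pair $g$ of maps between the projectives of $Y$ and of $Z$, put $\delta g=\psi_Zg-g\psi_Y$. Then $\delta\Lambda(Y,Z)\subseteq W(Y,Z)$.

\begin{lemma}\label{full}
If $\delta g\in W(Y,Z)$ then $g\in\Lambda(Y,Z)$. In particular, every morphism of presentations $Y\to Z$ lies in $\Lambda(Y,Z)$.
\end{lemma}
\begin{proof}
Regard $g$ as a matrix over $\Lambda_0$, and suppose inductively that its entries lie in $\Lambda_s$, where $s<t$. The matrices $\phi e_Z-\psi_Z$ and $e_Y\phi-\psi_Y$ have entries in $W_t$, which is contained in the $\Lambda_s$-bimodule $W_{s+1}$. So, modulo $W_{s+1}$, we have $\phi g-g\phi\equiv\psi_Zg-g\psi_Y\equiv0$. Hence the entries of $g$ lie in $\Lambda_{s+1}$.
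\end{proof}

The idempotent $e_Y$ and the image $y\in B(Y,Y)$ of $w$ determine a representation $\ov Y$ of $Q$, which we call the {\bf top} of $Y$. Every representation is a top, and algebraic families of representations lift to algebraic families of objects.

If $g\in\Lambda(Y,Z)$ has component $\ov g\in S(Y,Z)$ then the image of $\delta g$ in $B(Y,Z)$ is
\[\ov\delta\,\ov g=z\ov g-\ov gy,\]
where $z$ is the element defining $\ov Z$. The map $\ov\delta:S(Y,Z)\to B(Y,Z)$ is the usual map with kernel $\Hom_Q(\ov Y,\ov Z)$ and cokernel $\Ext^1_Q(\ov Y,\ov Z)$. By \ref{full}, taking tops is a functor, and the endomorphisms which it kills are nilpotent. So objects with non-isomorphic tops are non-isomorphic, and an object with indecomposable top is indecomposable.

\begin{lemma}\label{nowild}
Each component of $Q$ is Dynkin or Euclidean. Here oriented cycles, including the single loop, count as Euclidean.
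\end{lemma}
\begin{proof}
Any other connected quiver has a two-parameter family of pairwise non-isomorphic indecomposable representations. Lifting this family contradicts (T).
\end{proof}

The components which contain arrows are conjugate under $\Gamma$. We call the stage {\bf Euclidean} if there are such components and they are Euclidean, and {\bf Dynkin} otherwise.

Let $\rho=\ov\phi$. The space $\rho(X)$ is the simple $\Lambda$-module belonging to $X$. The map $\Lambda_{t+1}\to\End_Q\,\rho$ has kernel contained in $J$, and it is surjective because an element of $\delta J$ can be absorbed by altering a lift. So the clusters at stage $t+1$ correspond to the isomorphism types of indecomposable summands $Z$ of $\rho$, and we use the same letter for both. The {\bf parents} of $Z$ are the $X$ with $Z(X)\neq0$. We have
\[|Z|=\sum_X|X|\dim Z(X).\]

It remains to refine the flag. First filter $\rho$ by $\End_Q\,\rho$-submodules with semisimple factors. At a Euclidean stage use the radical series. At a Dynkin stage, let the height of an indecomposable summand be the greatest length of a sequence of non-zero non-isomorphisms, between indecomposable summands of $\rho$, which starts there. Filter $\rho$ by the sums of the summands of height at most $h$. The radical of $\End_Q\,\rho$ lowers height, because indecomposable representations of Dynkin quivers are directing.

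In both cases the filtration is determined by the action of $\Lambda_{t+1}$ on the simple $\Lambda_t$-modules. So it is rational and does not depend on $S$ or $\phi_0$. It induces a filtration on each factor
\[C=\bigoplus_X\Hom_\Lambda(\rho(X),C)\otimes\rho(X)\]
of the old flag. Refine further by splitting each new factor according to the $\Gamma$-orbits of its simple summands, taken in some order. This gives the flag of stage $t+1$.

\section{Consequences of tameness}\label{sectame}

For presentations $Y:P_1^Y\to P_0^Y$ and $Z:P_1^Z\to P_0^Z$, let $E(Y,Z)$ be the quotient of $\Hom(P_1^Y,P_0^Z)$ by the image of $\delta$. If $Y,Z$ are objects of a stage then, by \ref{full}, an element of $W(Y,Z)$ vanishes in $E(Y,Z)$ exactly when it lies in $\delta\Lambda(Y,Z)$.

We need the following result of Crawley-Boevey, in which $\tau$ is the Auslander--Reiten translate.

\begin{theorem}\label{cb}{\rm\cite[Theorem D]{CBtame}}
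Over a tame algebra, in each dimension, almost all isomorphism classes of indecomposable modules $M$ satisfy $\tau M\simeq M$.
\end{theorem}

\begin{lemma}\label{dual}
Let $Y_\lambda$ be pairwise non-isomorphic indecomposable presentations with the same projectives. Then almost all $Y=Y_\lambda$ have the following properties, for every presentation $Z$.
\begin{enumerate}
\item If $0\neq\xi\in E(Y,Z)$ then $f\xi\neq0$ in $E(Y,Y)$ for some morphism $f:Z\to Y$.
\item If $0\neq\xi\in E(Z,Y)$ then $\xi f\neq0$ in $E(Y,Y)$ for some morphism $f:Y\to Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M,N$ be the cokernels of $Y,Z$. For almost all $\lambda$, the presentation $Y$ is minimal and $\tau M\simeq M$. The space $E(Y,Z)$ is the cokernel of $\Hom(P_0^Y,N)\to\Hom(P_1^Y,N)$. Its $K$-dual is therefore the kernel of $\Hom(N,\nu P_1^Y)\to\Hom(N,\nu P_0^Y)$, where $\nu$ is the Nakayama functor. This kernel is $\Hom(N,\tau M)\simeq\Hom(N,M)$, naturally in $N$. Choose a map $N\to M$ which pairs non-trivially with $\xi$, and lift it to $f$. This proves (1). For (2), apply $\Hom_R(-,R)$ and use (1) over the tame algebra $R^{\rm op}$.
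\end{proof}

Fix a Euclidean stage. Call an object $Y$ {\bf good} if, for every object $Z$,
\[W'(Y,Z)\subseteq\delta J(Y,Z)\qquad\mbox{and}\qquad W'(Z,Y)\subseteq\delta J(Z,Y).\]
Regular representations are understood to be supported on the Euclidean components. Over an oriented cycle every representation counts as regular.

\begin{proposition}\label{good}
There is a finite set $\mathcal E$ of simple regular representations of $Q$ such that every object whose top is regular, with no regular composition factor in $\mathcal E$, is good.
\end{proposition}
\begin{proof}
On each Euclidean component, almost all simple regular representations belong to an algebraic family of pairwise non-isomorphic homogeneous representations $M_\lambda$, indexed by a cofinite subset of $K$. Each $M_\lambda$ has endomorphism ring $K$ and one-dimensional $\Ext^1_Q(M_\lambda,M_\lambda)$. Lift the family to objects $Y_\lambda$ with a common idempotent. For the next claim, write $\Lambda,J,W'$ for the corresponding corner spaces and $\delta_\lambda$ for the derivation of $Y_\lambda$.

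\medskip\noindent{\bf Claim 1}: $W'\subseteq\delta_\lambda\Lambda$ for almost all $\lambda$.

Suppose not. Put $W^{(n)}=\sum_{i+j=n}J^iW'J^j$, and take $n$ greatest such that $W^{(n)}\not\subseteq\delta_\lambda\Lambda$ for infinitely many $\lambda$. Membership of $\delta_\lambda\Lambda$ is a constructible condition on $\lambda$. So there are $w\in W^{(n)}$ and a cofinite set of $\lambda$ for which $w\notin\delta_\lambda\Lambda$ but $Jw+wJ\subseteq\delta_\lambda\Lambda$.

For these $\lambda$ and for $\mu\in K$, the object $Y_\lambda+\mu w$ has top $M_\lambda$, so it is indecomposable. An isomorphism $Y_\lambda+\mu w\to Y_{\lambda'}+\mu'w$ forces $\lambda=\lambda'$. After scaling, it has the form $1+j$ with $j\in J$. Then
\[\delta_\lambda j+(\mu'-\mu)w+\mu'wj-\mu jw=0,\]
so $\mu=\mu'$. This contradicts (T).

\medskip\noindent{\bf Claim 2}: If $Y=Y_\lambda$ satisfies Claim 1 and \ref{dual}, then $Y$ is good. Moreover, for every object $Z$, all morphisms $M_\lambda\to\ov Z$ and $\ov Z\to M_\lambda$ lift to morphisms of objects.

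Let $\xi\in W(Y,Z)\setminus\delta\Lambda(Y,Z)$. By \ref{dual} there is a morphism $f:Z\to Y$ with $f\xi\notin\delta\Lambda(Y,Y)$, and $f\in\Lambda(Z,Y)$ by \ref{full}. By Claim 1, the image of $f\xi$ in
\[W(Y,Y)/(W'(Y,Y)+\delta\Lambda(Y,Y))=\Ext^1_Q(M_\lambda,M_\lambda)\]
is non-zero. In particular $\xi\notin W'(Y,Z)$, which shows that $W'(Y,Z)\subseteq\delta\Lambda(Y,Z)$.

By the Auslander--Reiten formula for $Q$, the pairing
\[\Hom_Q(\ov Z,M_\lambda)\times\Ext^1_Q(M_\lambda,\ov Z)\to\Ext^1_Q(M_\lambda,M_\lambda)\]
is perfect. We have just seen that no non-zero extension class is annihilated by all tops of morphisms $Z\to Y$. So every morphism $\ov Z\to M_\lambda$ is such a top. The dual argument gives $W'(Z,Y)\subseteq\delta\Lambda(Z,Y)$ and the lifting of morphisms $M_\lambda\to\ov Z$.

Finally, if $w=\delta g\in W'(Y,Z)$ then $\ov g$ is a morphism of representations. Lift it to a morphism $f$. Then $w=\delta(g-f)$ and $g-f\in J(Y,Z)$. With its dual, this proves the claim.

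\medskip
Let $\mathcal E$ consist of the simple regular representations not covered by Claim 2. Let $Y$ be an object as in the statement, and argue by induction on the regular length of $\ov Y$. An inclusion $M_\lambda\to\ov Y$ lifts to a morphism $f:Y_\lambda\to Y$. Since $\ov f$ is a split monomorphism over $S$, we have $f=(1+j)\ov f$ for some $j\in J(Y,Y)$. After conjugation by $1+j$,
\[Y=\begin{pmatrix}Y_\lambda&w\\0&Y'\end{pmatrix},\]
where $Y'$ is an object with top $\ov Y/M_\lambda$ and $w\in W(Y',Y_\lambda)$.

Given $(w_1,w_2)\in W'(Y,Z)$, first choose $j_1$ with $\delta j_1=w_1$. As $j_1w\in W'(Y',Z)$ and $Y'$ is good, there is $j_2$ with $\delta j_2=w_2+j_1w$. Then $\delta(j_1,j_2)=(w_1,w_2)$. The condition on $W'(Z,Y)$ is proved dually.
\end{proof}

\section{Euclidean stages give cuts}\label{seceuc}

Fix a Euclidean stage, and choose $S$ and $\phi_0$ rational. In this section all objects, representations and maps are rational.

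A primitive idempotent of the $k$-form of $S$ corresponds to the $\Gamma$-orbit of a cluster $X$. It has size
\[s(X)=d(X)|X|,\]
and its corner ring is the extension of $k$ of degree $d(X)$. The representations supported on the Euclidean components are the finite-dimensional modules over a $k$-algebra $H$, the tensor algebra of the corresponding corner of $B$. There are two possibilities.
\begin{itemize}
\item If the arrows start and end in the same orbit, then every vertex of that orbit has equal in-degree and out-degree. So the components are oriented cycles, and $H$ is a skew polynomial ring in one variable over a finite field.
\item Otherwise each component is bipartite, with constant degree on each side. These two degrees are $2,2$ or $1,4$, and $H$ is the tame hereditary algebra of a bimodule with these dimensions over two finite fields.
\end{itemize}
The {\bf length} of an $H$-module will mean the sum of its dimensions over the one or two fields.

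For a representation $T$, let $T^\circ$ be the underlying family of vector spaces. By a linear map we mean a map between such families, that is, a matrix over $S$. An element of $B(T,Z)$ has {\bf cost} at most $c$ if it is a sum of at most $c$ terms of the form $xg$ or $gx$, where $x$ is a matrix over $B$ and $g$ is a linear map which factors through a space of length $1$. Composing with linear maps does not increase cost, and the elements of cost at most $1$ span $B(T,Z)$.

\begin{lemma}\label{cost}
An element of cost at most $c$ is the image of a matrix over $W$ of rank at most $4ac$.
\end{lemma}
\begin{proof}
Let $e$ be a primitive idempotent of the $k$-form of $S$. The $k$-form of $Be$ is a semisimple left module. Its composition length is the number of arrows from the orbit of $e$ to any one vertex of the target orbit, so is at most $4$. It is generated by images of elements $xe$ with $x$ elementary, hence by at most four of them. So every column over $Be$ is the image of some $\sum_{l\leq4}g_lx_le$, with $g_l$ columns over $S$, and this has rank at most $4a$. Rows over $eB$ are treated symmetrically.
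\end{proof}

Note that this bound does not depend on the degrees of the clusters.

Write $T\preceq_cZ$ if there are linear maps $\iota:T^\circ\to Z^\circ$ and $\pi:Z^\circ\to T^\circ$ such that $\pi\iota=1$ and both $\ov\delta\iota$ and $\ov\delta\pi$ have cost at most $c$. By the Leibniz rule, $T\preceq_cZ\preceq_{c'}Z'$ implies $T\preceq_{c+c'}Z'$.

\begin{lemma}\label{lift}
Suppose that $T\preceq_c\rho$ and $T\preceq_cN$, where $N$ is regular and has, over $K$, no regular composition factor in $\mathcal E$. Then $\phi$ has a rational cut of rank at most $48ac$ whose size is that of an object with top $T$.
\end{lemma}
\begin{proof}
Let $Y$ be an object with top $T$. If $\iota_0,\pi_0$ witness $T\preceq_cN$, then $N$ is obtained from a direct sum $T\oplus N'$ by adding the element
\[(\ov\delta\iota_0)\pi_0-\iota_0(\ov\delta\pi_0)(1-\iota_0\pi_0),\]
which has cost at most $2c$. By \ref{cost}, $N$ is the top of an object $G=(Y\oplus Y')+z$ with $\rk z\leq8ac$. By \ref{good}, $G$ is good.

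Let $w\in W'(Y,\phi)$. Then $w\pi_0=\delta j$ for some rational $j\in J(G,\phi)$, and
\[\delta(j\iota_0)=w+jz\iota_0.\]
So $w$ differs from an element of $\delta J(Y,\phi)$ by a map of rank at most $8ac$. The same holds for $W'(\phi,Y)$.

Now let $\iota,\pi$ witness $T\preceq_c\rho$. By \ref{cost}, $\delta\iota$ is congruent, modulo $W'(Y,\phi)+\delta J(Y,\phi)$, to a map of rank at most $4ac$. Hence there is $i\in\iota+J(Y,\phi)$ with $\rk\delta i\leq12ac$. Likewise there is $p\in\pi+J(\phi,Y)$ with $\rk\delta p\leq12ac$. The element $q=pi$ lies in $1+J(Y,Y)$, so is invertible, and $\delta(q^{-1})=-q^{-1}(\delta q)q^{-1}$ has rank at most $24ac$. Then $e=iq^{-1}p$ is an idempotent of the required size, and $\rk\delta e\leq48ac$.
\end{proof}

We recall some facts about tame bimodules from \cite{DR} and \cite{RinSp}. Indecomposable $H$-modules are preprojective, regular or preinjective according as their defect is negative, zero or positive, and there are no non-zero maps in the direction opposite to this order. The regular modules form a uniserial exact abelian subcategory. There is a simple regular module $U$ whose dimension vector $h$ is the minimal radical vector, of length $2$ or $3$. The module $U[j]$, with regular socle $U$ and regular length $j$, has dimension vector $jh$.

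The preprojective modules of defect $-1$ are indecomposable. They form a sequence $L_0,L_1,\dots$, where $L_m$ has dimension vector $\underline{\dim}\,L_0+mh$ and $L_0$ has length at most $2$. Every other non-projective indecomposable preprojective module is the middle term of an almost split sequence from some $L_m$ to $L_{m+1}$. For $Z\neq0$ regular, $\Hom(L_m,Z)$ and $\Ext^1(Z,L_m)$ are non-zero, while $\Ext^1(L_m,Z)=0$.

\begin{lemma}\label{strand}
Let $Z$ be an indecomposable $H$-module of length at least $6n+7$. Then there are $H$-modules $T_1,\dots,T_n$, with $\underline{\dim}\,T_j=j\,\underline{\dim}\,T_1\neq0$, such that $T_j\preceq_4Z$ and $T_j\preceq_4N$ for every indecomposable regular $N$ of length at least $6n+7$.
\end{lemma}
\begin{proof}
Suppose first that $H$ is a skew polynomial ring in $x$. Its indecomposable finite-dimensional modules are cyclic \cite[Chpt.~3]{Jac}, so have bases $1,x,x^2,\dots$. Take $T_j=H/Hx^j$, with $\iota$ and $\pi$ the inclusion of, and projection onto, the span of the first $j$ basis vectors. Each of $\ov\delta\iota$ and $\ov\delta\pi$ is supported on a single basis vector, so has cost at most $1$.

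Now suppose that $H$ has two vertices. Vector space duality preserves cost and regularity, so we may assume that $Z$ is not preinjective. Take $T_j=U[j]$.

We first show that $U[j]\preceq_1L_m$ for $j\leq m$. The restriction map
\[\Ext^1(U[j],L_{m-j})\to\Ext^1(U,L_{m-j})\neq0\]
is surjective. So some element of cost $1$ defines an extension which does not split over $U$. Its middle term has no preinjective summand. A regular summand would embed in $U[j]$ and so would split the extension over $U$. The middle term is therefore preprojective of defect $-1$, hence is $L_m$.

Suppose that $Z$ is the middle term of an almost split sequence from $L_m$ to $L_{m+1}$. Then $\Ext^1(L_{m+1},L_m)$ is one-dimensional over the field $\End L_m$, so every non-zero class has middle term $Z$. Some non-zero class is represented by an element of cost $1$. Hence $L_m\preceq_1Z$.

Suppose that $Z$ is regular. Take $m$ greatest such that $L_m$ is shorter than $Z$. Choose a map $L_m\to Z$ which is non-zero on the regular top of $Z$. If its image had defect $0$, it would be a regular submodule, hence all of $Z$, which is impossible by length. So the image has negative defect. The kernel is then a submodule of $L_m$ of defect at least $0$, so is zero. The cokernel has length at most $3$, whence $L_m\preceq_3Z$.

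In each of these cases, and when $Z=L_m$, the bound on the length gives $m\geq n$. So $T_j\preceq_4Z$. The regular case applies equally to $N$.
\end{proof}

\begin{theorem}\label{euc}
Suppose that $\phi$ is smallest. Put $n_0=n(192a,k)$ and $\ell_0=6n_0+12$.
\begin{enumerate}
\item Let $\mathcal S$ be the set of numbers $s(X)$, where $X$ ranges over the clusters in Euclidean components at all stages. Then $|\mathcal S|\leq n_0$.
\item At each Euclidean stage, every indecomposable $H$-module which is a summand of $\rho$ has length at most $\ell_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
At a given Euclidean stage, choose a simple regular representation $M$ over $K$ such that no conjugate of any $M[m]$ has a regular composition factor in $\mathcal E$. The sum of the distinct conjugates of $M[m]$ comes from an indecomposable regular $H$-module $N$. Taking $m$ large makes $N$ as long as we wish, and non-zero at each vertex of $H$.

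For (1), let $T$ be the $H$-module of length $1$ at the orbit of $X$, with all arrows acting as zero. Any split inclusions of $T^\circ$ show that $T\preceq_1\rho$ and $T\preceq_1N$. By \ref{lift}, $\phi$ has a rational cut of size $s(X)$ and rank at most $48a$. Now apply \ref{fewsizes}.

For (2), a longer summand would give, by \ref{strand} and \ref{lift}, rational cuts of rank at most $192a$ with $n_0+1$ different sizes. This contradicts \ref{fewsizes}.
\end{proof}

\section{Smallest presentations have bounded width}\label{secwidth}

Suppose that $\phi$ is smallest, and keep the notation of \ref{euc}. We first bound the fields which occur. Put $D_0=1$, $D_{j+1}=(\ell_0D_j)!$ and $D=D_{n_0}$. For a summand $Z$ of $\rho$, write $\dim Z=\sum_X\dim Z(X)$.

\begin{lemma}\label{field}
The degree of every cluster divides $D$. At a Euclidean stage, every indecomposable summand $Z$ of $\rho$ over $K$ has $\dim Z\leq\ell_0D$.
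\end{lemma}
\begin{proof}
Let $j(X)$ be the number of elements of $\mathcal S$ which are less than $s(X)$. We show, by induction on the stage, that $d(X)$ divides $D_{j(X)}$. At stage $0$ all degrees are $1$.

Let $Z$ be a cluster at stage $t+1$. Since finite division rings are commutative, the sum of the $d(Z)$ conjugates of $Z$ is an indecomposable rational summand $\widetilde Z$ of $\rho$. The number $s(Z)$ is a sum of numbers $s(X)$, with $X$ a parent of $Z$, one for each unit of length of $\widetilde Z$. In particular $j(X)\leq j(Z)$ for every parent $X$.

If $\widetilde Z$ has length $1$, then $s(Z)=s(X)$ and $|Z|=|X|\dim Z$. So $d(Z)\dim Z=d(X)$, which gives both assertions for $Z$.

If the stage is Dynkin, then $Z$ is determined by its dimension vector. So it is fixed by every element of $\Gamma$ which fixes its parents, and $d(Z)$ divides the least common multiple of their degrees.

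In the remaining case the stage is Euclidean, and each parent has $s(X)\in\mathcal S$ and $s(X)<s(Z)$. So $j(X)<j(Z)$. By \ref{euc}(2), $d(Z)\dim Z\leq\ell_0D_{j(Z)-1}$, and both assertions follow.
\end{proof}

Let $F$ be the extension of $k$ of degree $D$. Then every $\Lambda_t/{\rm rad}\,\Lambda_t$ is split over $F$.

A {\bf model} of a cluster $X$ at stage $t$ consists of an idempotent $e$ in the class $X$, a presentation $\psi_X\in e\phi e+eW_te$, and a basis of it adapted to the induced flag, all defined over $F$. Units of $\Lambda_t$ preserve $W_t$ and the flag, and commute with $\phi$ modulo $W_t$. So a model can be transported, with the same width, to any other idempotent of its class which is defined over $F$. Put $c=8a\ell_0D$.

\begin{lemma}\label{step}
Suppose that the parents of a cluster $Z$ at stage $t+1$ have models of width at most $w$, where $w\geq2a$. If stage $t$ is Dynkin, or if $Z$ is one-dimensional at a vertex without a loop, then $Z$ has a model of width at most $w$. In all cases it has one of width at most $w+c$.
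\end{lemma}
\begin{proof}
Choose models for all clusters at stage $t$, using the given ones for the parents. Choose $S$ spanned by matrix units over $F$, and transport the models by these matrix units. The direct sum of the transported models commutes with $S$ and lies in $\phi+W$, so we may take it for $\phi_0$.

Represent the arrows $\alpha$ of $Q$ by elementary maps $x_\alpha$ between the bases of the models. For some $j\in J$, defined over $F$,
\[\phi\equiv\phi_0+\sum_\alpha x_\alpha\otimes\rho(\alpha)+\delta j\pmod{W'}.\]
Conjugation by $1+j$ removes the last term. Over $F$, the representation $\rho$ is a direct sum of absolutely indecomposable summands. So, after undoing the conjugation, the cluster $Z$ is represented modulo $W'$ by
\[\psi_Z=\bigoplus_X\psi_X\otimes1_{Z(X)}+\sum_\alpha x_\alpha\otimes Z(\alpha).\]
Choose bases of the $Z(X)$, over $F$, adapted to the filtration of $\rho$. Their tensor products with the bases of the models form a basis of $\psi_Z$. By the construction of the new flag, this basis is adapted to it.

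At a Dynkin stage the filtration of $\rho$ is by sums of summands, so any bases of the $Z(X)$ will do. Choose them so that the non-zero matrix entries of $Z$ form a tree \cite{RinTree}. Then $\psi_Z$ is obtained from the parent models by repeated use of \ref{ops}(3).

If $Z$ is one-dimensional at a vertex $X$ without a loop, then $\psi_Z=\psi_X$.

At a Euclidean stage at most four arrows leave any vertex. So the second sum in $\psi_Z$ has rank at most $4a\dim Z\leq c/2$, by \ref{field}. Now use \ref{ops}(1) and (2).
\end{proof}

When $\dim Z=1$ we say that $Z$ {\bf continues} its parent. A cluster may be continued through many loops, and we must show that the resulting increases in width do not accumulate.

\begin{lemma}\label{loops}
Suppose that a cluster $X$ at stage $t$ carries a loop and has a model of width $w$. If a cluster $Z$ at a later stage is obtained from $X$ by successive continuations, then $Z$ has a model of width at most $w+2a$.
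\end{lemma}
\begin{proof}
Take any model $\psi_Z$, on an idempotent $e$. Then $e$ is also primitive in $\Lambda_t$, in the class $X$, so we may transport the given model $\psi_X$ to $e$. At each intervening stage $e\rho$ is one-dimensional. Hence the refinements of the flag do not change the flag induced on $e$.

Work at stage $t$, with $e\in S$ and $e\phi_0e=\psi_X$. Then $\psi_X$ and $\psi_Z$ are objects, which we call $X$ and $Z$. Let $x$ be an elementary map representing the loop. This loop is the only arrow of its component. So, by \ref{good}, $X+\lambda x$ is good for some $\lambda\in K$. Consequently
\[W(X,Z)=Kx+\delta J(X,Z)+W'(X,Z)\subseteq\delta J(X,Z)+e\Lambda e\,x.\]
Apply this to $\delta e=\psi_Z-\psi_X$. We obtain $i\in e+eJe$ and $g\in e\Lambda e$ with $\psi_Zi-i\psi_X=gx$. The equation is linear, so $i$ and $g$ may be chosen over $F$. Thus
\[i^{-1}\psi_Zi=\psi_X+i^{-1}gx.\]
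The image under $i$ of the basis of $\psi_X$ is again adapted. In this basis $\psi_Z$ has width at most $w+2a$, by \ref{ops}(2).
\end{proof}

\begin{theorem}\label{width}
A smallest presentation has width at most $c(2n_0D+2)$ in some basis defined over $F$.
\end{theorem}
\begin{proof}
Let $\mathcal N$ be the set of sizes $|X|$ of clusters in Euclidean components, over all stages. By \ref{euc} and \ref{field}, $|\mathcal N|\leq n_0D$. Let $m(X)$ be the number of elements of $\mathcal N$ less than $|X|$. Put $\epsilon(X)=1$ if $|X|\in\mathcal N$, and $\epsilon(X)=0$ otherwise. Call a cluster {\bf new} if it does not continue a parent. We prove the following by induction on the stage.
\begin{enumerate}
\item A new cluster $X$ has a model of width at most $c(2m(X)+1)$.
\item Every cluster $X$ has a model of width at most $c(2m(X)+1+\epsilon(X))$.
\end{enumerate}
The clusters at stage $0$ have size $1$, so satisfy both.

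Let $Z$ be new at a later stage. Each parent $X$ has $|X|<|Z|$, so $m(Z)\geq m(X)+\epsilon(X)$. If the preceding stage is Euclidean, then $\epsilon(X)=1$ for every parent. In either case (1) follows from \ref{step} and from (2) for the parents.

Any other cluster comes from a new one, of the same size, by continuations. By \ref{step} the bound (1) persists until a loop is first met. If one is met then the size lies in $\mathcal N$, and \ref{loops} gives (2) from that stage on.

At the last stage $W_t=0$. So $\phi$ is the direct sum of models of its clusters, and \ref{ops}(1) completes the proof.
\end{proof}

\section{Tame implies decidable}\label{secdec}

\begin{theorem}\label{bound}
Let $R$ be a tame finite-dimensional $K$-algebra. From a finite list of pp-pairs one can compute a finite subfield $F$ of $K$ and a number $b$ with the following property. The pattern of any finite-dimensional $R$-module is the pattern of a module of dimension at most $b$ which is defined over $F$.
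\end{theorem}
\begin{proof}
A Morita equivalence translates pp-pairs effectively (cf.~\cite[1.1]{PoPr}), is defined over a finite field, and changes dimensions by a bounded factor. So we may suppose that $R$ is basic.

Every pattern which occurs is that of a smallest presentation. By \ref{index}, the numbers $n_0,\ell_0,D,c$ and the field $F$ of Section \ref{secwidth} are computable from the list. Put $w=c(2n_0D+2)$. By \ref{width} and \ref{shrink}, the pattern is that of a presentation over $F$ of size at most $2^{n(aw,F)}$. So we may take $b=a\cdot2^{n(aw,F)}$.
\end{proof}

\begin{proof}[Proof of \ref{main}]
The field $K$ is computable, so the theory of all $R$-modules is recursively axiomatised. By the Baur--Monk theorem we can therefore find, for a given sentence, an equivalent Boolean combination of statements $|\theta(M)/\theta'(M)|\geq n$. Each such quotient is a $K$-vector space, so is zero or infinite. Hence the truth of the sentence can be read off from the pattern of $M$ for the pairs which appear.

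By \ref{bound} it is enough to test the finitely many module structures over $F$ of dimension at most $b$. The pattern of each is found by linear algebra.
\end{proof}

Extension and restriction of scalars preserve patterns, so the bound also gives information over the finite fields themselves.

\begin{cor}
Let $R_0$ be a finite-dimensional algebra over a finite field with algebraic closure $K$, and suppose that $R_0\otimes K$ is tame. Then it is decidable whether there is a finite $R_0$-module on which certain given pp-pairs are open and certain others are closed.
\end{cor}

This does not cover the whole theory of finite $R_0$-modules, since a sentence can also prescribe the exact finite order of a pp-pair.

We end by combining \ref{main} with the interpretation functors of \cite{GP}. The hypothesis below holds for all local algebras and all algebras with radical square zero, by Han's results \cite{Han}; see \cite[Section 4]{GP}.

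\begin{cor}
Suppose that the finite-dimensional $K$-algebra $R$ is either tame or finitely controlled wild. Then the theory of $\modR$ is decidable if and only if $R$ is tame.
\end{cor}
\begin{proof}
One direction is \ref{main}. For the other, Slobodskoi \cite{Slo} proved that no algorithm decides whether a finite system of group equations implies a further equation in all finite groups. Finitely generated subgroups of ${\rm GL}_n(K)$ are finite, and every finite group embeds in some ${\rm GL}_n(K)$. So the same problem for invertible matrices over $K$ is undecidable.

Let $R'$ be the path algebra of the quiver with two vertices and three parallel arrows. The standard interpretations of modules over free algebras in $R'$-modules \cite[Chpt.~17]{PreBk} are effective and respect finite-dimensionality. Hence the theory of ${\rm mod}\mbox{-}R'$ is undecidable.

Suppose that $R$ is finitely controlled wild. By \cite[Lemma 2.4]{Han} and \cite[Theorem 4.3]{GP}, there are a representation embedding $G:{\rm mod}\mbox{-}R'\to\modR$ and an interpretation functor $I$, defined on all $R$-modules, with $IGM\simeq M$. So $I$ maps $\modR$ onto ${\rm mod}\mbox{-}R'$, up to isomorphism. Pulling sentences back along $I$ reduces the theory of ${\rm mod}\mbox{-}R'$ to that of $\modR$.
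\end{proof}

\end{document}
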